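\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
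\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Interior stability of stratified states for the Stokes-transport and porous medium equations, without boundary conditions on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Stokes-transport system and the incompressible porous medium equation in a periodic channel of any dimension, near a smooth, strictly decreasing density profile. The known nonlinear stability theorems require the perturbation to vanish on the walls. We impose no condition there. For an arbitrary perturbation of size $\eps$ in a Sobolev space, the density stays smooth and stably stratified for all times, and converges to the decreasing rearrangement of the initial datum, outside two boundary layers. Their thickness is at most a power of $\eps$, namely $\eps^{1/4}$ in dimension two. This follows from a local principle: a smooth stable layer survives and relaxes whenever little energy is dissipated in it, even if the surrounding fluid is rough, overturns or mixes. For the porous medium equation the result covers weak and relaxed solutions, so that singularities are confined to the boundary layers. The proof compares the solution with a smooth one, steered by a feedback at all scales, through a relative entropy with a singular weight.
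\end{abstract}

\textbf{MSC classes}\quad 35B35, 35B40, 35B65, 35Q35, 76D07, 76S05

\tableofcontents

\section{Introduction}

The Stokes-transport system and the incompressible porous medium (IPM) equation are the cases $m=2$ and $m=1$ of
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\p_t\rho+\bu\cdot\nabla\rho&=0\\
(-\Delta)^{m-1}\bu+\nabla p&=-\rho\be_z\\
\dv\bu&=0\\
\rho|_{t=0}&=\rho_0 .
\end{aligned}
\right.
\end{equation}
Both describe a fluid without inertia which is set in motion by its own buoyancy. We work in the channel $\Om=\T^{n-1}\times(0,1)$, $n\ge2$, with variables $(x,z)$. On the walls, $\bu=0$ if $m=2$, and the vertical component $u_z$ vanishes if $m=1$.

The velocity derives from a stream function $\psi$ with values in $\R^{n-1}$:
\begin{equation}\label{eq:stream}
\bu=\nabla^\perp\psi:=(-\p_z\psi,\dv_x\psi),\qquad A\psi=\nabla_x\rho,\qquad \psi\in H^m_0(\Om),\qquad A:=(-\Delta)^m .
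\end{equation}
Indeed $\psi=\nabla_x\phi$, where $\phi\in H^m_0$ solves $A\phi=\rho$. Hence $\nabla^\perp\psi=\Delta\phi\,\be_z-\nabla\p_z\phi$, and this field satisfies the required equations and boundary conditions.

\paragraph{Admissible solutions.}
Let $\rho_0\in L^\infty(\Om)$ and $T\in(0,\infty]$. An \emph{admissible solution} on $[0,T)$ is a bounded function $\rho$, weakly continuous in time, with $\rho(0)=\rho_0$, such that $\ddt\int_\Om\rho g=\int_\Om\rho\,\bu\cdot\nabla g$ for all $g\in C^1(\overline\Om)$ and
\begin{equation}\label{eq:adm}
\int_\Om\Phi(\rho(t))\le\int_\Om\Phi(\rho_0)\qquad\text{for all }t\text{ and all convex }\Phi:\R\to\R .
\end{equation}
For $m=2$ the velocity is Lipschitz, so that \eqref{eq:adm} holds automatically, with equality. We refer to \cite{Le,DGL} for global well-posedness. For $m=1$ the class contains the classical solutions and all their renormalized continuations. Some condition of this kind is needed, since general weak solutions of IPM are not unique even for zero data \cite{CFG}.

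\paragraph{Steady states.}
Every function of $z$ is a steady state. We fix a stable one,
\[
\rho_s\in C^\infty([0,1]),\qquad \rho_s'<0\ \text{ on }[0,1],
\]
and an integer $k>7+n/2$. We write $\rho_0^*$ for the non-increasing function of $z$ which is equimeasurable with $\rho_0$.

Dalibard, Guillod and Leblond \cite{DGL} proved, for $m=n=2$ and $\rho_s=1-z$, that $\rho(t)\to\rho_0^*$ if $\rho_0-\rho_s$ is small, smooth, and \emph{vanishes on the walls together with its normal derivative}. They showed that the linearized equation develops boundary layers otherwise. They observed that the nonlinearity is no longer a perturbation in these layers, and left the nonlinear problem open. The restriction is a serious one. It has infinite codimension, and it excludes every datum whose level sets meet a wall transversally, for instance $1-z+\eps\cos x$.

\paragraph{Main stability result.}
Our first result holds in a full neighborhood of $\rho_s$. Set $\Om_h=\T^{n-1}\times(h,1-h)$.

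\begin{theorem}\label{thm:main}
Let $m\in\{1,2\}$. There are constants $C_0,C\ge1$, depending only on $n,k,\rho_s$, with the following property. Assume that
\[
\|\rho_0-\rho_s\|_{H^k(\Om)}\le\eps,\qquad C_0\,\eps^{\frac{2}{n+6}}\le h<\tfrac12 .
\]
Then every admissible solution on $[0,T)$ satisfies, for all $t<T$,
\begin{equation}\label{eq:main-bounds}
\|\rho(t)-\rho_s\|_{H^k(\Om_h)}\le C\eps h^{-k},\qquad
\|\nabla(\rho(t)-\rho_s)\|_{L^\infty(\Om_h)}\le C\eps h^{-1-\frac n2},
\end{equation}
and
\[
\int_0^T\|\rho(t)-\rho_0^*\|_{L^\infty(\Om_h)}^2\ud t\le C\eps^2h^{-2m-n}.
\]
If $T=\infty$, then $\rho(t)\to\rho_0^*$ in $H^s(\Om_h)$ as $t\to\infty$, for every $s<k$.
\end{theorem}

\paragraph{Remarks on the main stability result.}
\begin{itemize}
\item The gradient bound in \eqref{eq:main-bounds} is $O(\eps^{4/(n+6)})$. For small $\eps$ the fluid in $\Om_h$ therefore never overturns.

\item The layers cannot be removed. If $m=2$ and $\rho_0$ is not constant on a wall, then the $H^s$ norm of $\rho(t)$ tends to infinity in every neighborhood of that wall, for all $s>1/2$. Moreover, a thickness of order $\eps$ is necessary. See Proposition~\ref{prop:nec}.

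\item Smooth solutions of IPM can blow up, according to the recent preprints \cite{Zh,Dai}. For the data of Theorem~\ref{thm:main}, a singularity can only appear in the boundary layers, and no admissible continuation carries it into $\Om_h$.

\item We do not describe the dynamics inside the layers. Whether $\rho(t)\to\rho_0^*$ in $L^2$ of the whole channel remains open, and so does the optimal thickness. The rate of convergence is only an integrated one, and the value of $k$ has not been optimized.
\end{itemize}

\paragraph{Related results.}
Without walls, the stability of stratified states for IPM goes back to Elgindi \cite{El}, and is now known in $H^s$ for all $s>2$ \cite{BJPW,BCSW,LL}. In a channel, all the nonlinear results that we know of impose compatibility conditions. Castro, C\'ordoba and Lear \cite{CCL} and Banihashemi, Mohammadkhani and Nguyen \cite{BMN} require the perturbation and its even normal derivatives to vanish on the walls. Park \cite{Pa} works in $H^k_0$ for IPM and in $H^2_0\cap H^4$ for Stokes-transport. Under these conditions the solution is controlled in the whole channel, with algebraic decay and with less regularity than we use. The proofs rely on that decay, which is not available once the dynamics near the walls is unknown. In the opposite direction, Kiselev and Yao \cite{KY} showed for IPM that perturbations which are small in $H^{2-}$ can produce unbounded growth of derivatives.

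\paragraph{Stability of a single layer.}
Theorem~\ref{thm:main} follows from a local statement in which the walls play no role. Given a height $z_0$, let $\Sigma_r=\{(x,z):|z-z_0|<r\}$.

\begin{theorem}\label{thm:layer}
Let $m\in\{1,2\}$ and $M>0$. There are $c,C>0$, depending only on $n,k,\rho_s,M$, with the following property. Let $\Sigma_{8\ell}\subset\Om$ and $0<\eps\le c\,\ell^{3+n/2}$. Let $\rho$ be an admissible solution on $[0,T)$ with $|\rho_0|\le M$, and assume that
\begin{gather}
\sum_{j\le k}\ell^{j}\|\nabla^j(\rho_0-\rho_s)\|_{L^2(\Sigma_{8\ell})}\le\eps,\tag{H1}\label{H1}\\
\rho_0\ge\rho_s(z_0-7\ell)\ \text{ below }\Sigma_{8\ell},\qquad \rho_0\le\rho_s(z_0+7\ell)\ \text{ above }\Sigma_{8\ell},\tag{H2}\label{H2}\\
\sum_{j\le m}\ell^{j-m}\|\nabla^j\psi\|_{L^2((0,T)\times\Sigma_{8\ell})}\le\eps.\tag{H3}\label{H3}
\end{gather}
Then
\[
\sup_{t<T}\sum_{j\le k}\ell^j\|\nabla^j(\rho(t)-\rho_s)\|_{L^2(\Sigma_\ell)}\le C\eps,\qquad
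\int_0^T\|\rho(t)-\rho_0^*\|^2_{L^\infty(\Sigma_\ell)}\ud t\le C\eps^2\ell^{-2m-n}.
\]
If $T=\infty$, then $\rho(t)\to\rho_0^*$ in $H^s(\Sigma_\ell)$ for every $s<k$.
\end{theorem}

Outside $\Sigma_{8\ell}$ the datum need not be small, continuous or monotone. Assumption \eqref{H2} only says that no fluid has to cross the layer to reach its equilibrium height. Assumption \eqref{H3} is at the level of the energy, and Lemma~\ref{lem:energy} deduces it from the datum.

For example, suppose that $\rho_0-\rho_s$ has size $\eps$ in $L^\infty(\Om)$, and size $\eps$ in $H^k$ away from some set of heights. Then the theorem applies at distance $C\eps^{2/(n+6+2m)}$ from this set and from the walls. In particular, the small scales created by a small bubble, as in \cite{KY}, stay in a thin slab forever.

When the horizontal period is short compared with the depth, no smallness of the datum is needed.

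\begin{corollary}\label{cor:large}
Let $|\rho_0|\le M$ and $0<z_1<z_2<1$. Assume that $\rho_0=\rho_s$ for $z_1<z<z_2$, that $\rho_0\ge\rho_s(z_1)$ for $z<z_1$, and that $\rho_0\le\rho_s(z_2)$ for $z>z_2$. Let $\rho$ be a global admissible solution which is $2\pi/\omega$-periodic in each horizontal variable, where $\omega\ge2$ is an integer. Set $h=K\omega^{-1}\log\omega$, with $K=K(n,k,\rho_s,M)$ large enough. Then, in $\{z_1+h<z<z_2-h\}$, $\rho(t)$ is bounded in $H^k$ and converges to $\rho_s$ in $H^s$ for all $s<k$.
\end{corollary}

\paragraph{Relaxed solutions of the porous medium equation.}
For $m=1$, the statements above apply as long as an admissible solution exists. They extend to a class in which global existence is easy. A \emph{relaxed solution} consists of a Young measure $\cY_{t,x,z}$ with bounded support and a flux $\bF\in L^\infty_tL^2$. The barycenter $\rho$ of $\cY$ is weakly continuous with $\rho(0)=\rho_0$, the velocity is given by \eqref{eq:stream}, and almost everywhere
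\begin{equation}\label{eq:relaxed}
\ddt\int_\Om\rho g=\int_\Om(\rho\bu+\bF)\cdot\nabla g,\qquad
|\bF|^2\le-F_z\Var\cY,\qquad
\int_\Om\langle\cY_t,\Phi\rangle\le\int_\Om\Phi(\rho_0),
\end{equation}
for all $g\in C^1(\overline\Om)$ and all convex $\Phi$. For two fluids, the constraint on $\bF$ is the one which defines the subsolutions of Sz\'ekelyhidi \cite{Sz}.

\begin{theorem}\label{thm:relaxed}
Let $m=1$. Every $\rho_0\in L^\infty(\Om)$ has a global relaxed solution, obtained by vanishing viscosity. Theorems~\ref{thm:main} and~\ref{thm:layer} hold for all relaxed solutions. Moreover, $\cY$ is a Dirac mass and $\bF=0$ in $\Om_h$, respectively in $\Sigma_\ell$.
\end{theorem}

\subsection*{Schemes of proofs}

\paragraph{Difficulties with a cut-off.}
It is natural to insert a cut-off in the $H^k$ estimate. But the nonlinear terms then require regularity at the edge of the cut-off, where nothing is known. One has to exclude that an irregular region slowly erodes the layer over an infinite time. We therefore never differentiate $\rho$.

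\paragraph{A comparison solution.}
We construct a solution $\trho$ of a \emph{forced} system, with stream function $\varphi$, and show that it coincides with $\rho$ in the layer. The force is a feedback. At distance $d$ from the layer, it pulls $\varphi$ towards $\psi$ with strength $d^{-2m}$, after smoothing at scale $d$. This is a multiscale version of the nudging used in data assimilation \cite{AOT}.

\paragraph{Relative entropy with a singular weight.}
We measure $\rho-\trho$ by a relative entropy in the sense of Dafermos and DiPerna \cite{Da,Di}. For stratified fluids this quantity is a form of the available potential energy density \cite{HM}; see also \cite{BC}. We give it the weight $d^{-2k-2}$, and the feedback makes the dissipation coercive for this weight. The singularity has two effects. It forces $\rho=\trho$ in the layer. It also makes $\psi-\varphi$ vanish to high order at the edge of the layer, so that the feedback is bounded in $L^2_tH^{k-m}$. As in the proof of finite propagation speed in \cite{Da}, we let the edge recede. Its speed is integrable in time.

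\paragraph{Estimates without decay.}
Since the force is only square integrable in time, the usual bound $\nabla\bv\in L^1_tL^\infty$ on the velocity $\bv=\nabla^\perp\varphi$ is out of reach. However, the transport equation expresses $\bv$ as a time derivative, up to quadratic terms and a purely horizontal flow. We integrate by parts in time, in the spirit of normal forms \cite{Sh}. The horizontal flow comes only from the feedback, and we show that it is quadratic as well.

\paragraph{Notation.}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n,k,\rho_s,M$, and $X\simeq Y$ if both $X\lesssim Y$ and $Y\lesssim X$. The subscripts $x$ and $z$ on a vector denote components. The horizontal average of $g$ is $\bar g$, and $g^\circ=g-\bar g$. We extend $\rho_s$ smoothly to $\R$, with $\rho_s'<0$ everywhere and $\rho_s'$ constant outside a bounded set. Finally,
\[
H_\Phi(r|s)=\Phi(r)-\Phi(s)-\Phi'(s)(r-s)=\int_s^r(r-\lambda)\Phi''(\lambda)\ud\lambda .
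\]

\section{Study of the forced system}\label{sec:forced}

This section contains the high-order estimate for the comparison solution. We work on the cylinder $\cC=(\R/2\pi L\Z)^{n-1}\times\R$ with $L\ge1$. The background profile is
\[
\sigma(z)=L\big(\rho_s(z_0+z/L)-\rho_s(z_0)\big).
\]
Thus $-\sigma'\simeq1$, and all derivatives of $\sigma'$ are bounded independently of $L$ and $z_0$. The Sobolev embeddings are uniform in $L$, and so is the product rule
\begin{equation}\label{eq:product}
\|g_1g_2\|_{H^s}\lesssim\|g_1\|_{H^{s_1}}\|g_2\|_{H^{s_2}}\qquad\text{if }s_1,s_2\ge s\ge0\text{ and }s_1+s_2>s+\tfrac n2 .
\end{equation}
Set $\cR g=\nabla_x\Delta_x^{-1}g^\circ$ and $\Pi=\mathrm{Id}-\cR\dv_x$. The operator $\Pi$ is the Leray projection in the horizontal variables; for $n=2$ it is the average in $x$. The period enters only through
\begin{equation}\label{eq:poincare}
\|g^\circ\|_{H^s}\le L\|\nabla_xg\|_{H^s},\qquad\|\cR g\|_{H^s}\le L\|g^\circ\|_{H^s}.
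\end{equation}

We describe the density by its vertical displacement $\xi$, setting $\zeta=z-\xi$ and $\trho=\sigma(\zeta)$. The forced system is
\begin{equation}\label{eq:forced}
D_t\xi=v_z,\qquad \bv=\nabla^\perp\varphi,\qquad A\varphi=\nabla_x\trho+f,\qquad\text{where }D_t=\p_t+\bv\cdot\nabla .
\end{equation}
In particular $D_t\zeta=D_t\trho=0$. We use the quantities
\[
E=\|\xi\|_{H^k},\qquad a=\|\varphi\|_{H^{k+m}}+\|f\|_{H^{k-m}},\qquad b=\|\Pi\varphi\|_{H^k}.
\]

\begin{proposition}\label{prop:forced}
There is $c_0>0$ such that the following holds. Let $\xi\in C([0,t];H^k)$ solve \eqref{eq:forced}, with $a$ bounded and $L^2E\le c_0$ on $[0,t]$. Then
\begin{equation}\label{eq:dxxi}
\|\nabla_x\xi\|_{H^{k-m}}\lesssim a,\qquad\|\xi^\circ\|_{H^{k-2}}\lesssim La,
\end{equation}
and
\begin{equation}\label{eq:forced-est}
\sup_{[0,t]}E^2+\int_0^ta^2\lesssim E(0)^2+\int_0^t\Big(\|\varphi\|_{L^2}^2+\|f\|_{H^{k-m}}^2+bE^2\Big).
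\end{equation}
\end{proposition}

The proof uses the following decomposition of the stream function.

\begin{lemma}\label{lem:normal}
Under the same assumptions, \eqref{eq:dxxi} holds, and $\varphi=\p_t\Xi+\Upsilon$ with
\[
\|\Xi\|_{W^{4,\infty}}\lesssim\min(LE,L^2a),\qquad\|\Upsilon\|_{W^{3,\infty}}\lesssim b+L^2a^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu=-1/\sigma'(\zeta)$ and $\nu_0=-1/\sigma'(z)$. Then
\begin{equation}\label{eq:nu}
\nabla_x\xi=\nu\,(A\varphi-f),\qquad\|\nu-\nu_0\|_{H^k}\lesssim E .
\end{equation}
This gives \eqref{eq:dxxi}, by \eqref{eq:product} and \eqref{eq:poincare}.

Let $g=(1-\p_z\bar\xi)^{-1}$, which depends only on $t$ and $z$. The transport equation and its average read
\[
v_z=g\,(\p_t\xi+\bv\cdot\nabla\xi^\circ),\qquad\p_t\bar\xi=-\overline{\bv\cdot\nabla\xi^\circ}.
\]
Since $\varphi=\Pi\varphi+\cR v_z$, the decomposition holds with
\[
\Xi=g\,\cR\xi,\qquad\Upsilon=\Pi\varphi+g\,\cR(\bv\cdot\nabla\xi^\circ)+g\,\Xi\;\p_z\overline{\bv\cdot\nabla\xi^\circ}.
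\]
We have $\|g-1\|_{H^{k-1}}\lesssim E$ and $\|\bv\cdot\nabla\xi^\circ\|_{H^{k-3}}\lesssim La^2$. Therefore $\|\Xi\|_{H^{k-2}}\lesssim\min(LE,L^2a)$ and $\|\Upsilon\|_{H^{k-4}}\lesssim b+L^2a^2$. We conclude by Sobolev embedding, since $k-7>n/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forced}]
For $|\alpha|\le k$ we have
\begin{equation}\label{eq:Dt}
D_t\p^\alpha\xi=\p^\alpha v_z-\sum_{0<\gamma\le\alpha}\binom\alpha\gamma\p^\gamma\bv\cdot\nabla\p^{\alpha-\gamma}\xi,
\qquad\|D_t\p^\alpha\xi\|_{L^2}\lesssim\|\bv\|_{H^k}\lesssim a .
\end{equation}
The field $\bv$ is Lipschitz and divergence free, so the Leibniz rule for $D_t$ applies to products of these derivatives \cite{DL}. We multiply \eqref{eq:Dt} by $\p^\alpha\xi$, integrate, and sum over $\alpha$.

\smallskip\noindent$\bullet$ \emph{The damping term.}
By \eqref{eq:nu} and G\aa rding's inequality for the elliptic operator $\nu_0A$,
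\[
\sum_\alpha\int\p^\alpha v_z\,\p^\alpha\xi
=-\sum_\alpha\big\langle\p^\alpha\varphi,\p^\alpha\big(\nu(A\varphi-f)\big)\big\rangle
\le-ca^2+C\big(\|\varphi\|_{L^2}^2+\|f\|_{H^{k-m}}^2+Ea^2\big).
\]
The brackets denote the duality between $H^m$ and $H^{-m}$.

\smallskip\noindent$\bullet$ \emph{Commutators with $|\gamma|\ge3$.}
We split $\xi=\xi^\circ+\bar\xi$. By \eqref{eq:product} and \eqref{eq:dxxi},
\[
\|\p^\gamma\bv\cdot\nabla\p^{\alpha-\gamma}\xi^\circ\|_{L^2}
\lesssim\|\p^\gamma\bv\|_{H^{k-|\gamma|}}\|\nabla\p^{\alpha-\gamma}\xi^\circ\|_{H^{|\gamma|-3}}\lesssim La^2 .
\]
The other part is $\dv_x(\p^\gamma\varphi\,\p_z\p^{\alpha-\gamma}\bar\xi)$. After an integration by parts in $x$, its contribution is at most
\[
\|\p^\gamma\varphi\,\p_z\p^{\alpha-\gamma}\bar\xi\|_{H^m}\|\nabla_x\p^\alpha\xi\|_{H^{-m}}
\lesssim\|\p^\gamma\varphi\|_{H^{k+m-|\gamma|}}\|\p_z\p^{\alpha-\gamma}\bar\xi\|_{H^{|\gamma|-1}}\,a\lesssim Ea^2 .
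\]
Altogether these terms contribute $O(LEa^2)$.

\smallskip\noindent$\bullet$ \emph{Commutators with $|\gamma|\le2$.}
Set $Q=\p^\alpha\xi\,\nabla\p^{\alpha-\gamma}\xi$. Then $\|Q\|_{L^1}\lesssim E^2$, and $\|D_tQ\|_{L^1}\lesssim aE$ by \eqref{eq:Dt}. With $B=\p^\gamma\nabla^\perp\Xi$, Lemma~\ref{lem:normal} gives
\[
\|\p^\gamma\bv-D_tB\|_{L^\infty}=\|\p^\gamma\nabla^\perp\Upsilon-\bv\cdot\nabla B\|_{L^\infty}\lesssim b+L^2a^2 .
\]
Since $\int D_tB\cdot Q=\ddt\int B\cdot Q-\int B\cdot D_tQ$, we obtain
\[
\Big|\int_0^t\!\!\int\p^\gamma\bv\cdot Q\Big|\lesssim L\sup_{[0,t]}E^3+\int_0^t\big(L^2Ea^2+bE^2\big).
\]

We add the three contributions. The terms $L\sup E^3$ and $\int L^2Ea^2$ are absorbed if $c_0$ is small, and \eqref{eq:forced-est} follows.
\end{proof}

\section{Long time stability of a layer: proof of Theorem~\ref{thm:layer}}\label{sec:layer}

We first rescale the problem. We define the comparison solution in Section~\ref{sub:comparison} and bound it by a bootstrap argument in Section~\ref{sub:bootstrap}. In Section~\ref{sub:limit} we transfer the bounds to $\rho$ and identify the limit.

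\subsection{Rescaling}

Let $L=1/\ell$. The system is invariant under the change of variables and unknowns
\[
(t,x,z)\mapsto\big(\ell^{2m-2}t,\,Lx,\,L(z-z_0)\big),\qquad\rho\mapsto L(\rho-\rho_s(z_0)),\qquad\psi\mapsto L^{2m}\psi .
\]
We keep the same names for the rescaled objects. Now $\Om\subset\cC$, $\Sigma_r=\{|z|<r\}$, and the profile is $\sigma$. With $\eta=\eps\ell^{-1-n/2}$, the assumptions become
\begin{equation}\label{eq:rescaled}
\|\rho_0-\sigma\|_{H^k(\Sigma_8)}+\|\psi\|_{L^2(0,T;H^m(\Sigma_8))}\lesssim\eta,\qquad L^2\eta\le c,\qquad|\rho|\lesssim L,
\end{equation}
together with $\rho_0\ge\sigma(-7)$ for $z<-8$ and $\rho_0\le\sigma(7)$ for $z>8$. The bound on $|\rho|$ follows from \eqref{eq:adm}.

We extend $\psi|_{\Sigma_8}$ to $\cC$ by a Sobolev extension operator acting on $z$ only, and still call the result $\psi$. Then $\|\psi\|_{L^2(0,T;H^m(\cC))}\lesssim\eta$ and $\Pi\psi=0$. Also $\psi\in C([0,T);L^2)$, because $\rho$ is weakly continuous. Similarly, we extend $z-\sigma^{-1}(\rho_0)$ from $\Sigma_8$ to a function $\xi_0$ with $\|\xi_0\|_{H^k(\cC)}\lesssim\eta$.

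\subsection{Construction of the comparison solution}\label{sub:comparison}

\paragraph{The feedback operator.}
Let $J\ge0$ be an integer. Let $q$ be a function on $\cC$ with $|\nabla q|\le2$, and with $|\nabla^2q|\le1$ on $\{q>0\}$. The layer to be protected is $\{q\le0\}$. Fix a smooth non-decreasing function $\Theta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
\Theta_0=0,\qquad\Theta_j=\Theta(2^jq)\ \ (1\le j\le J),\qquad\Theta_j=1\ \ (j>J),\qquad\chi_j=\Theta_{j+1}-\Theta_j .
\]
The functions $\chi_0,\dots,\chi_J$ form a partition of unity. We define a regularized distance by
\[
d=h_J(q),\qquad h_J(s)=2^{-J}+\sum_{j=1}^J2^{-j}\Theta(2^js).
\]
The function $h_J$ is non-decreasing, equals $2^{-J}$ for $s\le0$, and equals $1$ for $s\ge1$. Moreover,
\begin{equation}\label{eq:d}
d\simeq\min(1,2^{-J}+q_+),\qquad|\nabla d|\lesssim1,\qquad|\nabla^2d|\lesssim d^{-1}.
\end{equation}
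Let $U_j$ be the $2^{-j-3}$-neighborhood of $\supp\chi_j$. Then $d\simeq2^{-j}$ on $U_j$, so these sets have bounded overlap.

Let $\kappa\in(0,1/8)$, and let $S_j$ be the convolution with a standard even mollifier of radius $\kappa2^{-j}$. We define
\[
\cK g=\kappa^{-1}\sum_{j=0}^J2^{2mj}S_j(\chi_jS_jg),\qquad
[g]_N^2=\sum_{i=0}^m\|d^{\,i-m-N}\nabla^ig\|_{L^2(\cC)}^2 .
\]
Note that $\|g\|_{H^m}\lesssim[g]_0$ and that $[g]_N$ increases with $N$.

\begin{lemma}\label{lem:coercive}
Let $0\le N\le k+1$. Let $W$ satisfy $W\ge C_1^{-1}d^{-2N}$ and $|\nabla^iW|\le C_1d^{-2N-i}$ for $0\le i\le2$. If $\kappa$ is small enough in terms of $C_1,n,k$, then for all $g\in H^m(\cC)$,
\[
\big\langle(A+\cK)g,Wg\big\rangle\simeq[g]_N^2,\qquad\|\cK g\|_{H^{k-m}}\lesssim[g]_k .
\]
The constants depend on $C_1$ and $\kappa$, but not on $J$, $L$ or $q$.
\end{lemma}

The proof is given in Appendix~\ref{app}. All the weights used below have $C_1\lesssim1$, and we fix $\kappa$ accordingly.

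\paragraph{The comparison system.}
Fix $J\ge1$. We couple \eqref{eq:forced} with
\begin{equation}\label{eq:feedback}
f=\cK w,\qquad w=\psi-\varphi,\qquad q=|\zeta|-5+\beta(t),\qquad\dot\beta=\Lambda L\,a_0^2,\qquad a_0=\|\nabla_x\xi\|_{H^{k-2}} .
\end{equation}
The initial data are $\xi(0)=\xi_0$ and $\beta(0)=0$. The constant $\Lambda\lesssim1$ is chosen in Lemma~\ref{lem:entropy}.

This system is locally well posed. Let $E$ be small and $\beta\in[0,1]$. Then $q$ satisfies the requirements above. By Lemma~\ref{lem:coercive} with $W=1$, the equation $(A+\cK)\varphi=\nabla_x\trho+\cK\psi(t)$ has a unique solution in $H^m$. For fixed $J$, the operator $\cK$ maps $L^2$ into every $H^s$, and depends in a Lipschitz way on $q\in L^\infty$. Hence $\varphi$ is bounded in $H^{k+m}$, and $\bv$ is bounded in $H^k$. Furthermore, $(\bv,a_0)\in H^{k-1}\times\R$ is continuous in $t$ and Lipschitz in $(\xi,\beta)\in H^{k-1}\times\R$. The usual iteration for transport equations gives a solution $\xi\in C_tH^k$. It can be continued as long as $E$ stays small and $\beta<1$.

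\subsection{Bootstrap argument}\label{sub:bootstrap}

From now on $N=k+1$, $D=[w]_N$ and $\delta=\rho-\trho$. We define a convex function $\Phi=\Phi_t$ by $\Phi(0)=\Phi'(0)=0$ and
\[
\Phi''(\sigma(s))=\Big(h_J\big(|s|-5+\beta(t)\big)^{-N}-1\Big)^2 .
\]
Thus $\Phi''$ is supported in $[\sigma(6),\sigma(-6)]$, and equals $(2^{JN}-1)^2$ on $[\sigma(4),\sigma(-4)]$. The relative entropy is
\[
\cH(t)=\int_\Om\Big(\Phi(\rho_0)-\Phi(\trho)-\Phi'(\trho)\,\delta\Big).
\]
By \eqref{eq:adm}, we have $\cH\ge\int_\Om H_\Phi(\rho|\trho)\ge0$. The goal of this subsection is the following bound.

\begin{proposition}\label{prop:boot}
If $L^2\eta$ is small enough, the comparison solution exists on $[0,T)$, with $\beta\le1/2$ and $|\xi|\le1/2$. Uniformly in $J$,
\[
\sup_{[0,T)}(E^2+\cH)+\int_0^T(a^2+D^2)\lesssim\eta^2 .
\]
\end{proposition}

\paragraph{Bootstrap assumption.}
We work on an interval $[0,t]$ on which
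\begin{equation}\label{eq:boot}
\mathcal Q^2:=\sup_{[0,t]}E^2+\int_0^t(a^2+D^2)\le c_1^2L^{-4},
\end{equation}
where $c_1\le c_0$ is small. Then $|\xi|\le1/2$ and $-\p_z\trho\simeq1$. Since $a_0\lesssim a$ by \eqref{eq:dxxi}, we also have $\beta\le C\Lambda c_1^2\le1/2$. Lemma~\ref{lem:coercive} gives
\begin{equation}\label{eq:f}
\|f\|_{H^{k-m}}\lesssim D .
\end{equation}
We improve \eqref{eq:boot} by means of three lemmas.

\begin{lemma}[Unweighted bound]\label{lem:unweighted}
We have $\int_0^t[w]_0^2\lesssim\eta^2+\eta\|D\|_{L^2(0,t)}$.
\end{lemma}

\begin{proof}
The function $e=\int_\zeta^z(\sigma(\zeta)-\sigma(s))\ud s$ satisfies $e\simeq\xi^2$ and $D_te=(\trho-\sigma)\dv_x\varphi$. Hence $\ddt\int_\cC e=-\langle A\varphi-f,\varphi\rangle$. Since $\varphi=\psi-w$ and $f=\cK w$, this reads
\[
\ddt\int_\cC e+\|\nabla^m\varphi\|_{L^2}^2+\langle\cK w,w\rangle=\langle f,\psi\rangle .
\]
Now $\|\nabla^m\varphi\|_{L^2}^2\ge\frac12\|\nabla^mw\|_{L^2}^2-\|\nabla^m\psi\|_{L^2}^2$. We apply Lemma~\ref{lem:coercive} with $W=1$, use \eqref{eq:f}, and integrate in time.
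\end{proof}

\begin{lemma}[Weighted relative entropy]\label{lem:entropy}
If $\Lambda$ is large enough, then $\sup_{[0,t]}\cH+\int_0^tD^2\lesssim\eta^2$.
\end{lemma}

\begin{proof}
\emph{Initial value.} In $\Sigma_8$ we have $\trho(0)=\rho_0$. Below $\Sigma_8$ both densities are at least $\sigma(-7)$, and above $\Sigma_8$ both are at most $\sigma(7)$. The function $\Phi$ is affine on each of these two ranges. Therefore $\cH(0)=0$.

\smallskip
\emph{Time derivative.} We use the identity
\begin{equation}\label{eq:bracket}
\nabla^\perp g\cdot\nabla P=\dv_x(g\,\p_zP)-\p_z(g\cdot\nabla_xP).
\end{equation}
Let $G$ be smooth, with $G'$ supported in $[\sigma(6),\sigma(-6)]$. Then $\nabla(G(\trho))$ is supported in $\Sigma_7$. By \eqref{eq:bracket}, for every $g\in H^1(\cC)$,
\begin{equation}\label{eq:casimir}
\int_\Om\nabla^\perp g\cdot\nabla(G(\trho))=0,\qquad\text{and in particular}\qquad\ddt\int_\Om G(\trho)=0 .
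\end{equation}
Take $P=\Phi'(\trho)$ and $G(r)=r\Phi'(r)-\Phi(r)$, so that $\cH=\int_\Om(\Phi(\rho_0)+G(\trho)-\rho P)$. With $\Phi$ frozen, the equations for $\rho$ and $\trho$ give
\[
\ddt\int_\Om\rho P=\int_\Om\rho\,\nabla^\perp w\cdot\nabla P=\int_\Om\delta\,\nabla^\perp w\cdot\nabla P .
\]
The last equality follows from \eqref{eq:casimir}, since $\trho\nabla P=\nabla(G(\trho))$. Writing $\dot\Phi=\p_t\Phi$, we get
\begin{equation}\label{eq:dH}
\dot\cH=\int_\Om\Big(\dot\Phi(\rho_0)-\dot\Phi(\trho)-\dot\Phi'(\trho)\delta\Big)-\int_\Om\delta\,\nabla^\perp w\cdot\nabla P=:I_1+I_2 .
\end{equation}

\smallskip
\emph{The receding edge.} The quantity $\Phi''(\sigma(s))$ is a non-increasing function of $|s|+\beta$. Hence $\dot\Phi''\le-c\dot\beta|\Phi'''|$. In particular $-\dot\Phi$ is convex, and \eqref{eq:adm} gives
\[
I_1\le\int_\Om H_{\dot\Phi}(\rho|\trho)\le-c\dot\beta\,\cH_1,
\]
where
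\[
\cH_1=\int_\Om H_1(\rho|\trho),\qquad H_1(r|s)=\int_s^r(r-\lambda)|\Phi'''(\lambda)|\ud\lambda\ge0 .
\]

\smallskip
\emph{The flux.} Let $V=\Phi''(\trho)=(d^{-N}-1)^2$, so that $\nabla P=V\nabla\trho$. Subtracting the equations for $\psi$ and $\varphi$, we find $(A+\cK)w=\nabla_x\delta$ in $\Sigma_8$. Since $V$ is supported in $\Sigma_7$, \eqref{eq:bracket} yields
\[
I_2=-\big\langle(A+\cK)w,\,V|\p_z\trho|\,w\big\rangle+\int_\Om\delta\,\p_z\big(V\,w\cdot\nabla_x\trho\big).
\]
We apply Lemma~\ref{lem:coercive} to the weight $(1+V)|\p_z\trho|$ with exponent $N$, and to the weight $|\p_z\trho|$ with exponent $0$. This bounds the first term by $-cD^2+C[w]_0^2$. For the second term we use
\[
V\le V^{1/2}d^{-N},\qquad|\nabla V|\lesssim V^{1/2}d^{-N-1},\qquad\|\nabla_x\trho\|_{W^{1,\infty}}\lesssim a_0 .
\]
It is therefore at most $Ca_0D\|V^{1/2}\delta\|_{L^2}$. By Young's inequality,
\[
I_2\le-cD^2+C[w]_0^2+Ca_0^2\int_\Om V\delta^2 .
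\]

\smallskip
\emph{Control of $V\delta^2$.} An integration by parts gives
\[
H_\Phi(r|s)=\frac12\Phi''(s)(r-s)^2+\frac12\int_s^r(r-\lambda)^2\Phi'''(\lambda)\ud\lambda,
\]
and so
\begin{equation}\label{eq:pointwise}
\Phi''(s)(r-s)^2\le2H_\Phi(r|s)+|r-s|\,H_1(r|s).
\end{equation}
On the support of $V$ we have $|\delta|\lesssim L$, by \eqref{eq:rescaled}. Thus $\int_\Om V\delta^2\lesssim\cH+L\cH_1$.

\smallskip
Collecting these bounds, we have proved that
\[
\dot\cH+cD^2+c\dot\beta\,\cH_1\le C[w]_0^2+Ca_0^2\cH+CLa_0^2\cH_1,
\]
with constants independent of $\Lambda$. We choose $\Lambda\ge C/c$, so that the last term is absorbed. Since $\int_0^ta_0^2\lesssim1$, Gr\"onwall's lemma and Lemma~\ref{lem:unweighted} give
\[
\sup_{[0,t]}\cH+\|D\|_{L^2(0,t)}^2\lesssim\eta^2+\eta\|D\|_{L^2(0,t)} .
\]
The result follows.
\end{proof}

It remains to bound the horizontal flow $\Pi\varphi$. It would vanish if the level sets of $\zeta$ were flat. The spare power in $N=k+1$ pays for the comparison with that case.

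\begin{lemma}[The horizontal flow is quadratic]\label{lem:horizontal}
We have $b\lesssim LaD$.
\end{lemma}

\begin{proof}
Fix a time and let $\mu=\|\xi^\circ\|_{L^\infty}\le1$. By \eqref{eq:dxxi}, $\mu\lesssim La$. Let $J^\flat$ be the largest integer in $[0,J]$ such that $2^{-J^\flat}\ge\mu$. We mark with $\flat$ the objects of Section~\ref{sub:comparison} built from $J^\flat$ and from $q^\flat=|z-\bar\xi|-5+\beta$.

The operator $\cK^\flat$ commutes with horizontal translations, hence with $\Pi$. We apply $\Pi$ to the equation for $\varphi$. Since $\Pi\nabla_x\trho=0$ and $\Pi\varphi=-\Pi w$, we obtain
\begin{equation}\label{eq:flat}
(A+\cK^\flat)\Pi w=\Pi r,\qquad r=(\cK^\flat-\cK)w=\sum_{j=0}^Jr_j,
\end{equation}
where $r_j=\kappa^{-1}2^{2mj}S_j\big((\chi_j^\flat-\chi_j)S_jw\big)$.

We claim that $|\Theta_j^\flat-\Theta_j|\lesssim2^j\mu$ for all $j$. For $j\le J^\flat$ this follows from $|q-q^\flat|\le\mu$. For $J^\flat<j\le J$ it follows from $2^j\mu>1$. For $j>J$ both functions equal $1$. Hence $|\chi_j^\flat-\chi_j|\lesssim2^j\mu$.

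Next, $d\lesssim d^\flat$ by \eqref{eq:d}, because $\mu\le2^{-J^\flat}$. Consequently $d\lesssim2^{-j}\lesssim d^\flat$ on $\tilde U_j=U_j\cup U_j^\flat$. The function $r_j$ is supported in $\tilde U_j$, and
\[
\|r_j\|_{H^{k-m}}+\|(d^\flat)^{m-k}r_j\|_{L^2}
\lesssim\mu\,2^{j(k+m+1)}\|w\|_{L^2(\tilde U_j)}
\lesssim\mu\|d^{-m-N}w\|_{L^2(\tilde U_j)} .
\]
The sets $\tilde U_j$ have bounded overlap, so that
\[
\|r\|_{H^{k-m}}+\|(d^\flat)^{m-k}r\|_{L^2}\lesssim\mu D .
\]
The same bound holds for $\Pi r$, since $d^\flat$ does not depend on $x$.

We test \eqref{eq:flat} against $(d^\flat)^{-2k}\Pi w$. Lemma~\ref{lem:coercive} gives $[\Pi w]_k^\flat\lesssim\mu D$, and then $\|\cK^\flat\Pi w\|_{H^{k-m}}\lesssim\mu D$. Going back to \eqref{eq:flat}, we find $\|A\Pi w\|_{H^{k-m}}+\|\Pi w\|_{L^2}\lesssim\mu D$. This implies the claim.
\end{proof}

\paragraph{Conclusion.}
We insert into \eqref{eq:forced-est} the bound \eqref{eq:f}, the bound $\|\varphi\|_{L^2}\le\|\psi\|_{L^2}+D$, and Lemmas~\ref{lem:entropy} and~\ref{lem:horizontal}. This gives
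\[
\mathcal Q^2\lesssim\eta^2+L\,\mathcal Q^4 .
\]
If $c_1$ is small, \eqref{eq:boot} then implies $\mathcal Q\le C\eta$. If $L^2\eta\le c_1/(2C)$, this is a strict improvement of \eqref{eq:boot}. Since $\mathcal Q$ is continuous in $t$ and $\mathcal Q(0)\lesssim\eta$, the solution exists and satisfies \eqref{eq:boot} on the whole of $[0,T)$. Proposition~\ref{prop:boot} is proved.\qed

\subsection{Passage to the limit and identification of the asymptotic profile}\label{sub:limit}

We now write $\trho_J$ for the comparison density, and let $J\to\infty$.

\paragraph{Regularity.}
In $\Sigma_3$ we have $|\zeta|\le7/2$. By the definition of $\Phi$,
\[
H_\Phi(\rho|\trho_J)\gtrsim(2^{JN}-1)^2\min\big(1,|\rho-\trho_J|^2\big)\qquad\text{in }\Sigma_3 .
\]
Since $\cH\lesssim\eta^2$, it follows that $\trho_J(t)\to\rho(t)$ in $L^2(\Sigma_3)$ for every $t$. We also have $\|\trho_J(t)-\sigma\|_{H^k}\lesssim\eta$. The convergence is therefore uniform in $\Sigma_3$, and
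\begin{equation}\label{eq:final1}
\sup_{t<T}\|\rho(t)-\sigma\|_{H^k(\Sigma_3)}\lesssim\eta .
\end{equation}

\paragraph{Rearrangement.}
Let $\lambda\in[\sigma(2),\sigma(-2)]$. By \eqref{eq:casimir} and \eqref{H2},
\[
|\Om\cap\{\trho_J(t)>\lambda\}|=|\Om\cap\{\trho_J(0)>\lambda\}|=|\{\rho_0>\lambda\}| .
\]
This volume is a continuous and strictly decreasing function of $\lambda$ in that range. Fix a height $y\in[-1,1]$, and let $\lambda_-$ and $\lambda_+$ be the minimum and the maximum of $\trho_J(t,\cdot,y)$. Since $\trho_J$ is strictly decreasing in $z$,
\[
|\{\rho_0>\lambda_+\}|\le|\Om\cap\{z<y\}|\le|\{\rho_0>\lambda_-\}| .
\]
Hence $\lambda_-\le\rho_0^*(y)\le\lambda_+$. It follows that $\|\trho_J(t)-\rho_0^*\|_{L^\infty(\Sigma_1)}\lesssim\|\xi^\circ\|_{L^\infty}\lesssim La$. By Fatou's lemma,
\begin{equation}\label{eq:final2}
\int_0^T\|\rho(t)-\rho_0^*\|_{L^\infty(\Sigma_1)}^2\ud t\lesssim L^2\eta^2 .
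\end{equation}

\paragraph{Convergence.}
We have $\|\p_t\trho_J\|_{L^\infty}\lesssim a$, so that $\|\rho(t)-\rho(t')\|_{L^\infty(\Sigma_1)}\lesssim\eta|t-t'|^{1/2}$. If $T=\infty$, this and \eqref{eq:final2} show that $\rho(t)\to\rho_0^*$ uniformly in $\Sigma_1$. By interpolation with \eqref{eq:final1}, the convergence holds in $H^s(\Sigma_1)$ for $s<k$. In the original variables, \eqref{eq:final1} and \eqref{eq:final2} are the two estimates of Theorem~\ref{thm:layer}.\qed

\section{Stability in the channel: proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:large}}

We return to the original variables. It remains to check \eqref{H3}, which we do by an energy inequality. At the end of the section we show that boundary layers are needed.

\begin{lemma}\label{lem:energy}
Let $\phi:\R\to\R$ be smooth and increasing, and let $\Phi'=-\phi\circ\rho_s^{-1}$. Every admissible solution satisfies
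\[
\int_0^t\!\!\int_\Om\nabla^m\big(\phi'(z)\psi\big):\nabla^m\psi\le\int_\Om H_\Phi(\rho_0|\rho_s).
\]
In particular, the choice $\phi(z)=z$ gives $\|\nabla^m\psi\|_{L^2((0,T)\times\Om)}\lesssim\|\rho_0-\rho_s\|_{L^2(\Om)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:stream}, the left-hand side equals $\int_\Om\phi(z)(\rho_0-\rho(t))$. The function $\Phi$ is convex, and $H_\Phi(r|\rho_s(z))-\Phi(r)-\phi(z)r$ does not depend on $r$. By \eqref{eq:adm}, the left-hand side is therefore at most $\int_\Om H_\Phi(\rho_0|\rho_s)-\int_\Om H_\Phi(\rho(t)|\rho_s)$. The last integral is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_0\in[h,1-h]$ and $8\ell=\min(z_0,1-z_0)$. Assumption \eqref{H1} holds with $C\eps$ in place of $\eps$. So does \eqref{H3}, by Lemma~\ref{lem:energy} and the Poincar\'e inequality, because $\Sigma_{8\ell}$ touches a wall and $\psi\in H^m_0$. If $C_0$ is large, then $\eps\ell^{-3-n/2}$ is as small as we wish. Assumption \eqref{H2} then follows from $\|\rho_0-\rho_s\|_{L^\infty}\lesssim\eps$.

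Thus Theorem~\ref{thm:layer} applies. By Sobolev embedding at scale $\ell$, it also gives $|\nabla(\rho-\rho_s)|\lesssim\eps\ell^{-1-n/2}$ in $\Sigma_\ell$. Finally, $\Om_h$ is covered by the slabs $\Sigma_\ell$ whose centers lie at distances $\min(1/2,(9/8)^ih)$, $i\ge0$, from a wall. We add the corresponding estimates, which form geometric sums.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
We may assume that $2h<z_2-z_1$. Choose a smooth function $r\ge0$ which vanishes outside $(z_1,z_2)$ and equals $h/4$ on $I=[z_1+h/2,z_2-h/2]$. We can arrange that $|r'|\le1$ and $|r''|\le C/h\le\omega$. Let $\phi'=\exp(\lambda\omega r)$, where $\lambda>0$ is a small constant.

The function $\psi$ has zero horizontal average and period $2\pi/\omega$. Hence
\[
\int_\Om\phi'|\nabla^j\psi|^2\le\omega^{2(j-m)}\int_\Om\phi'|\nabla^m\psi|^2\qquad(0\le j\le m).
\]
Since $|\phi''|\le\lambda\omega\phi'$ and $|\phi'''|\le2\lambda\omega^2\phi'$, the left-hand side in Lemma~\ref{lem:energy} is at least $\frac12\int_0^t\int_\Om\phi'|\nabla^m\psi|^2$.

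The right-hand side is $O(1)$. Indeed, its integrand vanishes for $z_1<z<z_2$, and elsewhere $\Phi''\lesssim1$ between $\rho_s(z)$ and $\rho_0$. Therefore
\[
\|\nabla^m\psi\|_{L^2((0,\infty)\times\{z\in I\})}\lesssim e^{-\lambda\omega h/8}=\omega^{-\lambda K/8}.
\]
Take $\ell=h/16\ge1/\omega$ and $z_0\in[z_1+h,z_2-h]$. Then \eqref{H1}, \eqref{H2} and \eqref{H3} hold with $\eps=C\omega^{-\lambda K/8}$. This is less than $c\,\ell^{3+n/2}$ if $K$ is large. We apply Theorem~\ref{thm:layer}, and note that $\rho_0^*=\rho_s$ on $(z_1,z_2)$.
\end{proof}

\begin{proposition}\label{prop:nec}
\begin{enumerate}
\item[(i)] Let $m=2$, and let $\rho_0\in C(\overline\Om)$ be non-constant on $\{z=0\}$. Then $\|\rho(t)\|_{H^s(\{z<h\})}\to\infty$ as $t\to\infty$, for all $s>1/2$ and $h>0$.
\item[(ii)] Let $\rho_0=1-z+\eps\cos x_1$, with $\eps<1/2$. If $|\nabla\rho(t)|\le2$ in $\Om_h$ for all $t$, and $\rho(t)\to\rho_0^*$ in $L^2(\Om_h)$, then $h\ge\eps/\pi$.
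\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is the nonlinear form of an observation in \cite{DGL}. The map $t\mapsto\psi(t)\in H^2$ is Lipschitz by the equation, and square integrable by Lemma~\ref{lem:energy}. It therefore tends to zero, and every weak limit point of $\rho(t)$ is independent of $x$. On the other hand, the flow fixes the wall, so the trace of $\rho(t)$ does not change. A sequence $\rho(t_i)$ bounded in $H^s(\{z<h\})$, with $t_i\to\infty$, would pass this non-constant trace to its limit.

(ii) Where $\rho_0^*=\lambda>1$, the quantity $|\p_z\rho_0^*|^{-1}$ is the proportion of points $x$ such that $1+\eps\cos x_1>\lambda$. This proportion is less than $1/2$. These levels occupy the heights $0<z<\eps/\pi$.
\end{proof}

\section{Relaxed solutions: proof of Theorem~\ref{thm:relaxed}}

\paragraph{Existence.}
For $\tau>0$, replace $\psi$ in \eqref{eq:stream} by $(1-\tau\Delta)^{-1}\psi$, with Dirichlet conditions. The velocity then solves
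\[
\bu^\tau-\tau\Delta\bu^\tau+\nabla p^\tau=-\rho^\tau\be_z,
\]
where $p^\tau$ is the Darcy pressure of $\rho^\tau$. It is Lipschitz when $\rho^\tau$ is bounded. As for Stokes-transport \cite{Le}, there is a global solution, and $\rho^\tau(t)$ is a rearrangement of $\rho_0$. Moreover, $\|\bu^\tau\|_{L^2}^2+\tau\|\nabla\bu^\tau\|_{L^2}^2$ is bounded.

Along a sequence $\tau\to0$, the densities generate a Young measure $\cY$, and converge weakly in $L^2$ to its barycenter $\rho$, locally uniformly in time. The pressure is a compact linear function of the density, so it converges strongly in $L^2$. We may also assume that $\bu^\tau\rightharpoonup\bu$ and $\rho^\tau\bu^\tau\rightharpoonup\rho\bu+\bF$, which defines $\bF$.

Only the constraint on $\bF$ in \eqref{eq:relaxed} needs a proof. Let $\chi\ge0$ be a test function in $(0,\infty)\times\Om$. Multiplying the velocity equation by $\chi\bu^\tau$, we get
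\[
\limsup\iint\chi\big(|\bu^\tau|^2+\rho^\tau u^\tau_z\big)\le\iint p\,\bu\cdot\nabla\chi=\iint\chi\big(|\bu|^2+\rho u_z\big).
\]
This means that $\limsup\iint\chi|\bu^\tau-\bu|^2\le-\iint\chi F_z$. Since $\bF$ is the weak limit of $(\rho^\tau-\rho)(\bu^\tau-\bu)$, the Cauchy--Schwarz inequality gives
\[
\Big|\iint\chi\bF\Big|^2\le\iint\chi\Var\cY\cdot\iint\chi\,(-F_z).
\]
We conclude by Lebesgue differentiation.

\paragraph{Stability.}
By Jensen's inequality and weak continuity, the barycenter of a relaxed solution satisfies \eqref{eq:adm}. Lemma~\ref{lem:energy} remains true, because $F_z\le0$. In Section~\ref{sec:layer}, the transport equation for $\rho$ was used only in Lemma~\ref{lem:entropy}.

In that lemma we keep the definition of $\cH$, and set $\cH_1=\int_\Om\langle\cY,H_1(\cdot|\trho)\rangle$. By \eqref{eq:relaxed}, we have $\cH\ge\int_\Om\langle\cY,H_\Phi(\cdot|\trho)\rangle$ and $I_1\le-c\dot\beta\cH_1$ for almost every $t$. The identity \eqref{eq:dH} has one more term:
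\[
-\int_\Om\bF\cdot\nabla P\le\int_\Om V\Big(-c|F_z|+Ca_0|F_z|^{1/2}(\Var\cY)^{1/2}\Big)\le Ca_0^2\int_\Om V\Var\cY .
\]
Averaging \eqref{eq:pointwise} with respect to $\cY$ gives $\int_\Om V(\delta^2+\Var\cY)\lesssim\cH+L\cH_1$. Lemma~\ref{lem:entropy} and the rest of the proof are therefore unchanged.

Finally, as $J\to\infty$, the bound on $\cH$ shows that $\cY$ is a Dirac mass in $\Sigma_3$. The constraint in \eqref{eq:relaxed} then gives $\bF=0$ there.\qed

\appendix

\section{Proof of Lemma~\ref{lem:coercive}}\label{app}

Until the last paragraph, the constants are independent of $\kappa$. Set
\[
X=\|d^{-N}\nabla^mg\|_{L^2},\qquad Y=\|d^{-N-m}g\|_{L^2}.
\]
If $m=2$, an integration by parts and \eqref{eq:d} give $\|d^{-N-1}\nabla g\|_{L^2}^2\lesssim XY+Y^2$. In both cases, it follows that $[g]_N\simeq X+Y$ and that
\[
\langle Ag,Wg\rangle=\int\nabla^mg:\nabla^m(Wg)\ge cX^2-CY^2 .
\]

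Let $Y_j$ and $Z_j$ be the quantities $Y$ and $[g]_N$ with the integrals restricted to $U_j$. Then $\|g\|_{L^2(U_j)}\lesssim2^{-j(m+N)}Y_j$ and $\|Wg\|_{L^2(U_j)}\lesssim2^{-j(m-N)}Y_j$. The mollification error on $\supp\chi_j$ is at most $\kappa2^{-j}$ times the $L^2(U_j)$ norm of the gradient. Therefore
\begin{align*}
\|S_jg-g\|_{L^2(\supp\chi_j)}&\lesssim\kappa\,2^{-j(m+N)}Z_j,\\
\|S_j(Wg)-Wg\|_{L^2(\supp\chi_j)}&\lesssim\kappa\,2^{-j(m-N)}Z_j .
\end{align*}
Since $S_j$ is symmetric, $\sum_j\chi_j=1$, and the sets $U_j$ have bounded overlap,
\[
\langle\cK g,Wg\rangle=\kappa^{-1}\sum_j2^{2mj}\int\chi_j\,S_jg\cdot S_j(Wg)
\ge c\kappa^{-1}Y^2-CY[g]_N-C\kappa[g]_N^2 .
\]
We add the two lower bounds. For small $\kappa$, Young's inequality shows that the sum is at least $c\,(X^2+Y^2)$.

Now fix $\kappa$. The upper bound on $\langle(A+\cK)g,Wg\rangle$ follows from the Cauchy--Schwarz inequality. Finally, the $j$-th term of $\cK g$ is supported in $U_j$, and its $H^{k-m}$ norm is at most
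\[
C2^{j(k+m)}\|g\|_{L^2(U_j)}\lesssim\|d^{-k-m}g\|_{L^2(U_j)} .
\]
Summing the squares gives $\|\cK g\|_{H^{k-m}}\lesssim[g]_k$.\qed

\end{document}
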